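# Real and symmetric Wannier bases with the exact decay of the spectral projector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Monaco and Panati constructed real orthonormal composite Wannier functions with superpolynomial decay in dimension $d\le3$. We prove that such functions can be chosen to decay as fast as the spectral projector, in every submultiplicative weighted $\ell^1$ class and with no loss at the endpoint. The same holds in every dimension and for every crystallographic symmetry, whenever a continuous symmetric Bloch frame exists. We also show that minimizing the Marzari–Vanderbilt spread does not produce such bases in general. Their reality conjecture is false, even for Schrödinger operators on $\mathbb R^3$, and their "strong conjecture" on decay is false for lattice models.

## 1. Setting and results

### Frames

Let $\Gamma\subset\mathbb R^d$ be a lattice, $\Lambda$ its dual lattice ($\lambda\cdot\gamma\in2\pi\mathbb Z$), and $\mathcal H$ a separable Hilbert space. Fix a group $\mathcal G$ of triples $s=(g,\tau,\rho)$ with the following properties.

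- $g(k)=Rk+t$ is a Euclidean motion with $R\Lambda=\Lambda$.
- $\tau$ acts on $\mathcal H$ and $\rho$ on $\mathbb C^m$. They are both unitary or both antiunitary.
- $\mathcal G$ contains triples $(k\mapsto k+\lambda,\tau_\lambda,\rho_\lambda)$, where $\tau_\lambda,\rho_\lambda$ are unitary representations of $\Lambda$.

Let $G$ be the finite group generated by $-1$ and the linear parts $R$.

For $F:\mathbb R^d\to\mathcal B(\mathbb C^m,\mathcal H)$ put $(sF)(k)=\tau F(g^{-1}k)\rho^{-1}$. Use the analogous formula for other choices of source and target among $\mathbb C^m$ and $\mathcal H$. Call $F$ *symmetric* if it is fixed by $\mathcal G$, and *covariant* if it is fixed by the translation triples.

Let $P(k)$ be a norm-continuous symmetric family of orthogonal projections of rank $m$. A **frame** is a continuous symmetric $\Phi:\mathbb R^d\to\mathcal B(\mathbb C^m,\mathcal H)$ with
$$\Phi^*\Phi=1,\qquad \Phi\Phi^*=P .$$

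The setting of [FMP] is the *real case*: $\rho_\lambda=1$, and $\mathcal G$ is generated by the translations and $(k\mapsto-k,\Theta,\text{complex conjugation})$, where $\Theta^2=1$ and $\Theta\tau_\lambda=\tau_{-\lambda}\Theta$. Fermionic time reversal and space groups also fit the definition, with $\rho_\lambda$ recording the Wannier centres.

Write $\tau_\lambda=e^{-i\lambda\cdot x}$ and $\rho_\lambda=e^{-i\lambda\cdot c}$, with $x,c$ commuting tuples of bounded self-adjoint operators. A covariant $F$ has Fourier coefficients defined by
$$e^{ik\cdot x}F(k)e^{-ik\cdot c}\sim\sum_{\gamma\in\Gamma}F_\gamma e^{-ik\cdot\gamma},$$
again with $x$ or $c$ on each side as appropriate.

For a Schrödinger operator, $x$ is the position in a unit cell $Q$. Then $P_\gamma$ is the block $1_{Q+\gamma}P1_Q$ of the spectral projector, and the columns of $\Phi_\gamma$ are the restrictions of the Wannier functions $w_1,\dots,w_m$ to $Q+\gamma$. These form a *Wannier basis*: their translates are an orthonormal basis of $\operatorname{Ran}P$. In the real case they are real-valued.

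A **weight** is a $G$-invariant function $\omega:\Gamma\to[1,\infty)$ with $\omega(0)=1$ and $\omega(\gamma+\gamma')\le\omega(\gamma)\omega(\gamma')$. The norm
$$\|F\|_\omega=\sum_\gamma\omega(\gamma)\|F_\gamma\|$$
is submultiplicative and invariant under adjoints.

### Results

**Theorem 1.** *Let $d$ and $m$ be arbitrary, and suppose that $P$ has a frame $\Phi^0$. Let $\mathcal W$ be a nonempty countable family of weights with $\|P\|_\omega<\infty$ for all $\omega\in\mathcal W$. Then $\Phi^0$ is a uniform limit of frames $\Phi$ with $\|\Phi\|_\omega<\infty$ for all $\omega\in\mathcal W$.*

Both hypotheses are necessary, the second because $\|P\|_\omega\le\|\Phi\|_\omega^2$.

**Corollary 2.** *Assume the real case with $d\le3$, or more generally that a frame exists.*

1. *If $P$ extends holomorphically to $\mathbb R^d+iD$, where $D$ is open, convex and $G$-invariant, then so does some frame. The case $D=\mathbb R^d$ is included.*
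2. *If $\|P_\gamma\|=O(e^{-\alpha|\gamma|}(1+|\gamma|)^{-r})$ with $\alpha\ge0$ and $r>d$, then some frame obeys the same bound, with the same $\alpha$ and $r$.*
3. *For an isolated family of bands of a real periodic Schrödinger operator in $d\le3$, let $\alpha_*=\sup\{\alpha:\|P_\gamma\|=O(e^{-\alpha|\gamma|})\}$. There is a real Wannier basis with $e^{\alpha|x|}w_a\in L^2$ for all $a$ and all $\alpha<\alpha_*$. No Wannier basis, real or complex, achieves any $\alpha>\alpha_*$.*

Marzari and Vanderbilt select Wannier bases by minimizing the spread
$$\Omega=\sum_{a,j}\big(\|X_jw_a\|^2-\langle w_a,X_jw_a\rangle^2\big),$$
where the $X_j$ are the position operators. They conjectured that minimizers are real up to phases. They also formulated the "strong conjecture" that minimizers have the same exponential decay as $P$ [MV, §V].

**Theorem 3.** *The following examples exist with $m=2$.*

(a) *For each $d\ge2$, a real finite-range lattice Hamiltonian with an isolated pair of bands such that*
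$$\inf_{\text{all Wannier bases}}\Omega\;<\;\inf_{\text{real Wannier bases}}\Omega .\tag{1}$$

(b) *An operator $-\Delta+V$ on $\mathbb R^3$, with $V$ smooth, real and periodic, having an isolated pair of bands that satisfies (1).*

(c) *For each $d\ge2$, a real lattice projector of finite range such that $\Omega$ has minimizers, but none of them decays faster than every exponential.*

### Previous results and what is new

The main theorem of [FMP] states that, in the real case with $d\le3$, every smooth $P$ has a smooth frame. For $d\ge4$ there are topological obstructions [DG].

Cornean, Herbst and Nenciu [CHN] showed that, for analytic $P$, a continuous frame in the real case can be made analytic on a possibly smaller tube. This gives real Wannier functions with an uncontrolled exponential rate. The optimal rate is classical for $d=1$ or $m=1$ [Ko, Ne].

For complex frames with translation symmetry only, Panati [Pa, Theorem 2] and Auckly–Kuchment [AK, concluding remarks] state that an open product of strips can be kept. They use the Oka–Grauert principle. Equivariant Oka principles such as [KLS] concern holomorphic group actions, whereas orthonormality and time reversal are antiholomorphic conditions. Orthonormalizing afterwards by $F(F^*F)^{-1/2}$ can create branch points in the tube.

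Theorem 1 and Corollary 2 go further in three ways:

- They give orthonormality, reality and the optimal rate together, for composite bands in $d\ge2$.
- They cover arbitrary weights, including endpoint and anisotropic ones.
- They preserve any crystallographic symmetry, in any dimension.

We do not estimate the constant prefactors.

Panati and Pisante [PP] proved existence of spread minimizers for $d\le 3$ and, under further hypotheses, their decay at some exponential rate. The reality conjecture is listed as open in [FMP]. The preprint [RR] claims a proof, which Theorem 3 contradicts. That argument reflects each Bloch function separately across half of the Brillouin zone, which need not preserve orthogonality or finiteness of the spread.

The proofs use parallel transport as in [Ne], smoothing followed by projection as in [CHN], and the Cartan splitting and bumping scheme of Oka theory [Fo]. For Oka principles in weighted algebras, see [Bo]. The key step is Lemma 4, which continues an orthonormal frame analytically by a linear ODE.

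## 2. Preliminaries

All convex sets below are symmetric about $0$. A *body* is a compact convex $G$-invariant set with nonempty interior. Put
$$T(K)=\mathbb R^d+iK,\qquad h_K(\xi)=\max_{y\in K}y\cdot\xi,\qquad |F|_K=\sup_{T(K)}\|F\| .$$
For open convex $U$, let $\mathcal O(U)$ be the space of covariant functions that extend holomorphically to $T(U)$. For compact $K$, let $\mathcal O(K)=\bigcup_{U\supset K}\mathcal O(U)$. Adjoints extend by $F^*(z)=F(\bar z)^*$. If $F$ extends to $T(U)$, then $sF$ extends to $T(RU)$.

Shifting contours and summing the Fourier series give
$$\|F_\gamma\|\le C_Ke^{-h_K(\gamma)}|F|_K,\qquad |F|_K\le C_K\sum_\gamma e^{h_K(\gamma)}\|F_\gamma\|.\tag{2}$$
The support function of a convex hull is the maximum of the support functions. So for finitely many $U_i$, (2) gives Bochner's tube theorem:
$$\bigcap_i\mathcal O(U_i)=\mathcal O\Big(\operatorname{conv}\bigcup_iU_i\Big).\tag{3}$$

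**Smoothing.** Fix a real radial Schwartz function $\varphi$ with integral $1$ and compactly supported Fourier transform. Let $S_N$ be convolution with $\varphi_N=N^d\varphi(N\,\cdot)$. It commutes with $\mathcal G$ and with adjoints, and
$$(S_NF)_\gamma=\int\varphi_N(q)\,e^{iq\cdot\gamma}\,e^{iq\cdot x}F_\gamma e^{-iq\cdot c}\,dq .$$
The bounded function $q\mapsto e^{iq\cdot x}F_\gamma e^{-iq\cdot c}$ has exponential type bounded independently of $\gamma$, so its Fourier transform is supported in a fixed ball. Hence $S_NF$ has finitely many nonzero coefficients, and is entire.

For continuous covariant $F$ we have $S_NF\to F$ uniformly. If $\|F\|_\omega<\infty$, then $\|S_NF-F\|_\omega\to0$ by dominated convergence.

**Matrix functions.** Let $c_1,\dots,c_m\in\mathbb R^d$ be the joint eigenvalues of $c$. A covariant $m\times m$ function has an expansion $X=\sum_\xi\hat X(\xi)e^{ik\cdot\xi}$ with frequencies in $\Xi=\bigcup_{a,b}(\Gamma+c_a-c_b)$. For a body $L$, put
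$$\|X\|_L=\sum_\xi e^{h_L(\xi)}\|\hat X(\xi)\| .$$
This is a Banach algebra norm. If it is finite, then $X\in\mathcal O(\operatorname{int}L)$ and $|X|_L\le\|X\|_L$. Conversely, $\|X\|_L\le C|X|_{L'}$ for $X\in\mathcal O(L')$ and $L\subset\operatorname{int}L'$.

A symmetry moves the frequency $\xi$ to $\pm R\xi$ and preserves the norm of its coefficient. We call $X$ *skew* if $X^*=-X$.

## 3. A Runge theorem for frames

In this section $P\in\mathcal O(D)$, where $D$ is open, convex and $G$-invariant. For $v\ne0$ let $\mathcal G_v=\{s:Rv=\pm v\}$. This subgroup contains the translations.

**Lemma 4 (extension along a line).** *Let $L\subset D$ be a body, $\Phi\in\mathcal O(L)$ a frame, and $0\neq v\in\mathbb Q\Lambda$. There are skew $\mathcal G_v$-invariant matrix functions $X$, with $\|X\|_L$ arbitrarily small, such that*
$$\Phi e^X\in\mathcal O\big((\operatorname{int}L+\mathbb Rv)\cap D\big).$$

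*Proof.* Put $\partial=v\cdot\nabla$, and write $Rv=\chi(s)v$ for $s\in\mathcal G_v$. Then $s\partial=\chi(s)\partial s$. Let $\mathfrak B$ be the real Banach space of skew matrix functions $a$ with $\|a\|_L<\infty$ and $sa=\chi(s)a$ for $s\in\mathcal G_v$. It contains $A=\Phi^*\partial\Phi$.

*Step 1: split off an entire part of $A$.* Set
$$M=S_N(\Phi A\Phi^*),\qquad a=A-\Phi^*M\Phi\in\mathfrak B .$$
The function $M$ is entire. By §2, $M\to\Phi A\Phi^*$ uniformly on the tube over a body slightly larger than $L$. Hence $\|a\|_L\to0$ as $N\to\infty$.

*Step 2: make the remainder constant along $v$.* Let $\Pi$ be the projection onto frequencies with $v\cdot\xi=0$. It commutes with $\mathcal G_v$ and with adjoints. Let $\mathfrak X$ be the space of skew $\mathcal G_v$-invariant $X$ with $\Pi X=0$ and finite norm $\|\partial X\|_L$.

Since $v$ is rational, $v\cdot\Xi$ is a finite union of arithmetic progressions, so its nonzero elements are bounded away from $0$. Therefore $\|X\|_L\le C\|\partial X\|_L$ on $\mathfrak X$, and $\partial:\mathfrak X\to(1-\Pi)\mathfrak B$ is an isomorphism. The map
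$$b(a,X)=e^{-X}ae^X+e^{-X}\partial e^X=e^{-X}ae^X+\int_0^1e^{-tX}(\partial X)e^{tX}\,dt$$
is smooth from $\mathfrak B\times\mathfrak X$ to $\mathfrak B$. It vanishes at $(0,0)$, and its $X$-derivative there is $\partial$. For large $N$, the implicit function theorem gives an arbitrarily small $X$ with $(1-\Pi)b(a,X)=0$.

All frequencies of $b=b(a,X)$ are then orthogonal to $v$. Hence $b\in\mathcal O(\operatorname{int}L+\mathbb Rv)$.

*Step 3: continue by an ODE.* The function $\Psi=\Phi e^X$ satisfies $\Psi\Psi^*=P$ and $\Psi^*\partial\Psi=b+\Psi^*M\Psi$. Differentiating $\Psi=P\Psi$ gives
$$\partial\Psi=(\partial P+PM)\Psi+\Psi b .\tag{4}$$
The coefficients of this linear equation are holomorphic on $T(U)$, where $U=(\operatorname{int}L+\mathbb Rv)\cap D$.

For $z\in T(U)$, the line $z+\mathbb Cv$ meets $T(U)$ in a convex set, and meets $T(\operatorname{int}L)$ in a nonempty open convex subset of it. Solving (4) on each such line extends $\Psi$ uniquely to $T(U)$.

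Given $z_0\in T(U)$, fix $\zeta\in\mathbb C$ with $z_0-\zeta v\in T(\operatorname{int}L)$. For $z$ near $z_0$, the value $\Psi(z)$ is obtained by integrating (4) along the segment from $z-\zeta v$ to $z$. It is therefore holomorphic in $z$. ∎

For bodies $K\subset K'\subset D$, write $K\to K'$ if every frame in $\mathcal O(K)$ is a uniform limit on $T(K)$ of frames in $\mathcal O(K')$. This relation is transitive. It persists when $K'$ is replaced by a smaller body containing $K$.

**Lemma 5 (restoring the symmetry).** *Let $K\subset D$ be a body and $0\ne v\in D\cap\mathbb Q\Lambda$. Suppose that the midpoint of any two distinct points of $Gv$ lies in $K$. Then $K\to\operatorname{conv}(K\cup Gv)$.*

*Proof.* Let $\Phi\in\mathcal O(K)$ be a frame. Choose $\eta>0$ so that $L=(1+\eta)K$ and $w=(1+\eta)v$ lie in $D$ and $\Phi\in\mathcal O(L)$. Let $\ell=\{\pm u\}$ run over the antipodal pairs in $Gw$, and put $L_\ell=\operatorname{conv}(L\cup\ell)$.

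Take $X$ from Lemma 4, and set $X_\ell=sX$ when $\ell=\{\pm Rw\}$. This is well defined because $X$ is $\mathcal G_v$-invariant. Since $s\Phi=\Phi$,
$$\Phi e^{X_\ell}\in\mathcal O(\operatorname{int}L_\ell).$$

Let $\Pi_\ell$ project onto the frequencies with $|u\cdot\xi|>h_L(\xi)$. These frequency sets are pairwise disjoint. Otherwise two distinct points $u,u'\in Gw$ would satisfy $\frac12(u+u')\cdot\xi>h_L(\xi)$, although their midpoint lies in $L$.

For small skew symmetric-under-$\mathcal G$ matrix functions $Z$, define
$$Y_\ell(Z)=\log(e^{-X_\ell}e^Z),\qquad \mathcal T(Z)=\sum_\ell\Pi_\ell\big(Z-Y_\ell(Z)\big).$$
The symmetries permute the summands, and each summand is skew. So $\mathcal T(Z)$ is again skew and $\mathcal G$-invariant.

We have $Y_\ell(Z)=Z-X_\ell+{}$terms of degree at least two. Thus $\|\mathcal T(0)\|_L=O(\|X\|_L)$, and $\mathcal T$ has Lipschitz constant $O(r+\|X\|_L)$ on the ball of radius $r$. For small $X$ it has a fixed point $Z$ with $\|Z\|_L=O(\|X\|_L)$.

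Applying $\Pi_\ell$ to $Z=\mathcal T(Z)$ gives $\Pi_\ell Y_\ell=0$. On the remaining frequencies $h_{L_\ell}=h_L$, so $Y_\ell\in\mathcal O(\operatorname{int}L_\ell)$. Hence the frame
$$\Phi e^Z=(\Phi e^{X_\ell})\,e^{Y_\ell}$$
belongs to $\mathcal O(\operatorname{int}L_\ell)$ for every $\ell$. These open sets cover $K\cup Gv$, so by (3) the frame belongs to $\mathcal O(\operatorname{conv}(K\cup Gv))$. It tends to $\Phi$ uniformly on $T(K)$ as $X\to0$. ∎

**Proposition 6.** *$K\to K'$ holds for all bodies $K\subset K'\subset D$.*

*Proof.* We first prove a local statement.

$(*)$ *For each strictly convex body $C\subset D$ there is $\theta<1$ with the following property. Every body $K$ with $\theta C\subset K\subset D$ satisfies $K\to K^+$ for some body $K^+$ containing $C$ in its interior.*

Let $p\in\partial C$. Midpoints of distinct points of $Gp$ lie in $\operatorname{int}C$. The subspace fixed by the stabilizer of $p$ is rational with respect to $\Lambda$. Take $\eta>0$ small, and take a rational point $v$ of this subspace very close to $(1+\eta)p$. Then $v\in D$ and $p\in\operatorname{int}\operatorname{conv}(\frac12C\cup Gv)$. Since $Rv\ne R'v$ implies $Rp\ne R'p$, midpoints of distinct points of $Gv$ also lie in $\operatorname{int}C$.

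By compactness, finitely many such points $v_i$ give
$$C\subset\operatorname{int}\operatorname{conv}\Big(\tfrac12C\cup\bigcup_iGv_i\Big).$$
Choose $\theta\in[\frac12,1)$ so that $\theta C$ contains the finitely many midpoints. Applying Lemma 5 to the $v_i$ in turn proves $(*)$.

Now let $\Phi\in\mathcal O(K)$ be a frame. Every body has arbitrarily small enlargements that are strictly convex bodies: if $\mathsf n$ is its norm, use the norm $(1-\eta)\mathsf n+\delta|\cdot|$ with $\delta\ll\eta\ll1$. So we can choose strictly convex bodies $C_0\subset C_1\subset D$ with $K\subset C_0$, $\Phi\in\mathcal O(C_0)$ and $K'\subset C_1$.

Interpolating their norms linearly gives a continuous increasing family of strictly convex bodies $C_t$. Let $t_*=\sup\{t:C_0\to C_t\}$, and apply $(*)$ to $C_{t_*}$. There is $t\le t_*$ with $C_0\to C_t$ and $\theta C_{t_*}\subset C_t$. Hence $C_0\to K^+$, where $C_{t_*}\subset\operatorname{int}K^+$. This forces $t_*=1$ and $C_0\to C_1$, which gives the required approximation of $\Phi$. ∎

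## 4. Proof of Theorem 1 and Corollary 2

**Lemma 7.** *For each weight $\omega$ there is a compact convex $G$-invariant set $K_\omega$, increasing in $\omega$, such that for all $\varepsilon>0$*
$$e^{h_{K_\omega}(\gamma)}\le\omega(\gamma)\le C_\varepsilon e^{h_{K_\omega}(\gamma)+\varepsilon|\gamma|}.$$

*Proof.* By subadditivity, $\nu(\gamma)=\lim_jj^{-1}\log\omega(j\gamma)$ exists, and $\nu\le\log\omega\le C|\cdot|$. The function $\nu$ is subadditive and satisfies $\nu(j\gamma)=|j|\nu(\gamma)$. It therefore extends to a $G$-invariant seminorm on $\mathbb R^d$, which we write as $h_{K_\omega}$.

Given $\delta>0$, choose finitely many lattice vectors $q$ whose directions are $\delta$-dense in the sphere. Each large $\gamma$ has the form $jq+r$ with $j\in\mathbb N$ and $|r|\le2\delta|\gamma|$. Then
$$\log\omega(\gamma)-\nu(\gamma)\le\log\omega(jq)-j\nu(q)+2C|r|\le o(|\gamma|)+4C\delta|\gamma| .$$
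Since $\delta$ is arbitrary, the upper bound follows. ∎

Write $\omega_\delta=\omega e^{\delta|\cdot|}$, and let $B_\delta$ be the open ball of radius $\delta$. By Lemma 7 and (2),
$$\|F\|_{\omega_\delta}<\infty\ \Rightarrow\ F\in\mathcal O(K_\omega+B_\delta),\qquad\quad \|F\|_\omega\le C_\delta|F|_{K_\omega+\bar B_\delta},\tag{5}$$
the second for $F\in\mathcal O(K_\omega+\bar B_\delta)$.

If $F$ is continuous and symmetric with $\sup_k\|F^*PF-1\|<1$, then
$$\mathcal L(F)=PF(F^*PF)^{-1/2}$$
is a frame. The map $\mathcal L$ fixes frames. If $\|P\|_\omega<\infty$, the binomial series shows that $\mathcal L$ is continuous in $\|\cdot\|_\omega$ on the set where $\|F^*PF-1\|_\omega<1$.

**Lemma 8.** *Let $\omega'\le\omega$ be weights with $\|P\|_\omega<\infty$. Every frame of finite $\omega'$-norm is an $\omega'$-norm limit of frames of finite $\omega$-norm.*

*Proof. Step 1: we may assume $\|P\|_{\omega_\delta}<\infty$ for some $\delta>0$.* Put $J=2P-1$ and $J_N=S_NJ$. For large $N$ we have $\|J_N^2-1\|_\omega<1$. Only finitely many coefficients are involved, so the same inequality holds for $\omega_\delta$ when $\delta=\delta(N)$ is small. Thus
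$$J'=J_N(J_N^2)^{-1/2}$$
is a symmetric self-adjoint involution of finite $\omega_\delta$-norm, and $\|J'-J\|_\omega\to0$ as $N\to\infty$.

The function $A=\frac12(1+J'J)$ is $\omega$-close to $1$ and satisfies $AJ=J'A$. So the Kato–Nagy unitary $V=A(A^*A)^{-1/2}$ is symmetric, has finite $\omega$-norm, and conjugates $P$ to $P'=\frac12(1+J')$. Multiplication by $V$ is a bijection between frames of $P$ and frames of $P'$, bicontinuous in both norms. Replace $P$ by $P'$.

*Step 2.* Let $\Phi$ be a frame of finite $\omega'$-norm, and put $F=S_N\Phi$. For large $N$, the function $F^*PF-1$ has $\omega'$-norm less than $1$ and finite $\omega'_\delta$-norm. By dominated convergence, its $\omega'_\eta$-norm is less than $1$ for some $\eta\in(0,\delta]$. So the frame $\mathcal L(F)$ has finite $\omega'_\eta$-norm, and it is as close to $\Phi$ in $\omega'$-norm as we wish.

By (5), Proposition 6 applies to $\mathcal L(F)$ with
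$$K=K_{\omega'}+\bar B_{\eta/2},\qquad K'=K_\omega+\bar B_{\delta/2},\qquad D=K_\omega+B_\delta .$$
By (5) again, the resulting frames have finite $\omega$-norm and converge to $\mathcal L(F)$ in $\omega'$-norm. ∎

**Proof of Theorem 1.** The maximum of two weights is a weight. So we may assume that $\mathcal W$ is a sequence $1=\omega^{(0)}\le\omega^{(1)}\le\cdots$. Fix $\varepsilon>0$.

For $F=S_N\Phi^0$ and large $N$, the frame $\Psi_0=\mathcal L(F)$ is uniformly within $\varepsilon$ of $\Phi^0$. The matrix function $F^*PF-1$ has summable Fourier coefficients and supremum norm less than $1$. By Wiener's lemma, its spectral radius for the weight $1$ is less than $1$. The binomial series therefore converges, and $\|\Psi_0\|_{\omega^{(0)}}<\infty$.

Lemma 8 now gives frames $\Psi_j$ of finite $\omega^{(j)}$-norm with
$$\|\Psi_{j+1}-\Psi_j\|_{\omega^{(j)}}<2^{-j}\varepsilon .$$
For each $i$, the sequence $(\Psi_j)_{j\ge i}$ converges in $\omega^{(i)}$-norm. The limit is a frame with all these norms finite, and it is uniformly within $3\varepsilon$ of $\Phi^0$. ∎

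**Proof of Corollary 2.** In the real case with $d\le3$, a frame exists by [FMP]. If $P$ has summable coefficients but is not smooth, apply [FMP] to the analytic projector $P'$ of Lemma 8, Step 1.

(1) Exhaust $D$ by bodies $K_j$, use the weights $e^{h_{K_j}}$, and apply (2).

(2) Let $\omega=e^{\alpha|\cdot|}$, and take $\Phi$ from Theorem 1. Choose $F=S_N\Phi$ so that $E=F^*PF-1$ satisfies $\|E\|_\omega<1$. Put $[F]=\sup_\gamma\omega(\gamma)(1+|\gamma|)^r\|F_\gamma\|$. From $(1+|\gamma_1+\dots+\gamma_j|)^r\le j^r\sum_i(1+|\gamma_i|)^r$ we get, for any functions $F^{(i)}$,
$$[F^{(1)}\cdots F^{(j)}]\le j^r\sum_i[F^{(i)}]\prod_{l\ne i}\|F^{(l)}\|_\omega .$$
Hence $[E]<\infty$ and $[E^j]\le j^{r+1}[E]\,\|E\|_\omega^{j-1}$. Summing the binomial series gives $[\mathcal L(F)]<\infty$.

(3) Use the weights $e^{\alpha_j|\cdot|}$ with $\alpha_j\uparrow\alpha_*$. Optimality follows from $\|P\|_\omega\le\|\Phi\|_\omega^2$. ∎

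## 5. Proof of Theorem 3(a) and (c)

The notation from here on is independent of §§2–4. Integrals over the torus are normalized.

### Reduction to projected positions

Let $\Gamma=\prod_j\ell_j\mathbb Z$, with $\ell_1=1$ and $\ell_j=16$ for $j\ge2$. Let $N_j$ be multiplication by $n_j$ on $\ell^2(\mathbb Z^d;\mathbb C^2)$. Suppose that $W$ is a real isometry from this space onto $\operatorname{Ran}P$, that it intertwines translations, and that $X_jW-\ell_jWN_j$ is bounded.

The Wannier bases of $\operatorname{Ran}P$ are the pairs $(Ww_1,Ww_2)$ whose Fourier transforms $\hat w_1(k),\hat w_2(k)$ are orthonormal for almost every $k$. For a bounded translation-invariant operator $Z$, the sum $\sum_a\langle w_a,Zw_a\rangle=\int\operatorname{tr}Z(k)$ does not depend on the basis. Applying this to $|(1-P)X_jW|^2$ gives
$$\Omega=\text{const}+\tilde\Omega,\qquad\tilde\Omega=\sum_{a,j}\min_{c\in\mathbb R}\|(\hat X_j-c)w_a\|^2,\qquad\hat X_j=W^*X_jW .$$
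Changing each $\hat X_j$ by at most $\delta$ in norm changes $\tilde\Omega^{1/2}$ by at most $\delta\sqrt{2d}$. Thus **inequality (1) is stable under small norm perturbations of the $\hat X_j$.**

### The model

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and fix real $h_1,h_3$ with $h_1^2+h_3^2\le16$. For $n\in\mathbb Z^d$, $q\in\{1,3\}$ and $s=\pm1$, place two orbitals at
$$(n_1+q/2,\ 16n_2+sh_q,\ 16n_3,\dots,16n_d).$$
Define
$$(W\psi)_{q,s}(n)=8^{-1/2}\big(\psi(n)+s\sigma_q\psi(n+qe_1)\big)\in\mathbb C^2 .$$
Expanding the squares and summing over $q$ and $s$ shows that $W$ is a real isometry and that
$$\hat X_1=N_1,\qquad\hat X_2=16N_2+Y,\qquad\hat X_j=16N_j\quad(j\ge3).$$
Here $Y$ is the Fourier multiplier $\frac12\,y(k_1)\cdot\sigma$, with
$$y(k)=(h_1\cos k,\ 0,\ h_3\cos3k).$$
In particular $\|Y\|\le2$. The projector $P=WW^*$ is real and has finite range. We take $-P$ as the Hamiltonian.

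For a basis of finite spread, let $b=\langle\hat w_1,\sigma\hat w_1\rangle\in H^1(\mathbb T^d;S^2)$. The corresponding vector for $\hat w_2$ is $-b$. In each state $w_a$,
$$\langle Y\rangle=\pm\tfrac12\int y\cdot b,\qquad \operatorname{Var}N_j\ge\int|(1-\hat w_a\hat w_a^*)\partial_j\hat w_a|^2=\tfrac14\|\partial_jb\|^2 .$$

For independent copies $n,n'$ of an integer random variable,
$$\mathbb E|n-\mathbb En|\le\mathbb E|n-n'|\le\mathbb E|n-n'|^2=2\operatorname{Var}n .$$
Since $Y$ commutes with $N_2$, this gives $|\operatorname{Cov}(N_2,Y)|\le4\operatorname{Var}N_2$. Hence
$$\operatorname{Var}\hat X_2\ge128\operatorname{Var}N_2+\|Yw_a\|^2-\langle Y\rangle^2 .$$
The sum $C_Y=\sum_a\|Yw_a\|^2$ does not depend on the basis. Adding the estimates,
$$2(\tilde\Omega-C_Y)\ \ge\ \mathcal E(b):=\|\nabla b\|^2-\Big(\int y\cdot b\Big)^2.\tag{6}$$

Every smooth $b=b(k_1)$ comes from a basis for which equality holds. Indeed, choose smooth periodic unit eigenvectors $\hat w_a(k_1)$ of $b\cdot\sigma$, and adjust their phases so that $\langle\hat w_a,i\hat w_a'\rangle$ is constant.

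Among maps $b(k_1)$, the functional $\mathcal E$ has a minimizer $b_*$ by the direct method. Every such minimizer is real analytic, since it solves
$$b\times(b''+cy)=0,\qquad c=\int y\cdot b.\tag{7}$$
For general $b$, Cauchy–Schwarz in $k_2,\dots,k_d$ gives $\mathcal E(b)\ge\mathcal E(b_*)+\sum_{j\ge2}\|\partial_jb\|^2$. So $\Omega$ has minimizers, and for each of them $b$ depends only on $k_1$ and minimizes $\mathcal E$.

### Proof of (a)

Let $f(k_1)=(\cos k_1,0,\frac13\cos3k_1)$ and $y=-\beta f''$, where $\beta^2=1.01$. Thus $h_1=\beta$ and $h_3=3\beta$. We have
$$\|f'\|=1,\qquad|f'|\le\sqrt2,\qquad\|f\|^2=\tfrac59,\qquad f\cdot f'=-\tfrac12\sin2k_1-\tfrac16\sin6k_1 .$$
Put $t=\langle f',\partial_1b\rangle$ and write $b=\bar b+tf+r$, where $\bar b$ is the mean of $b$. Then $\int y\cdot b=\beta t$ and $\partial_1r\perp f'$, so
$$\mathcal E(b)=\|\nabla r\|^2-t^2/100 .$$

*A complex basis has $\tilde\Omega<C_Y$.* Take $b=\varepsilon f+(1-\varepsilon^2|f|^2)^{1/2}(0,1,0)$. Then $\mathcal E(b)=O(\varepsilon^4)-\varepsilon^2/100$, which is negative for small $\varepsilon\ne0$.

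*Every real basis has $\tilde\Omega\ge C_Y$.* If $w_1$ is real, then $b_2$ is odd in $k$, so $\bar b_2=0$. Suppose that $\mathcal E(b)<0$. Then $t\ne0$ and $\|\nabla r\|=\kappa|t|$ with $\kappa<\frac1{10}$.

Poincaré's inequality gives $\|r\|\le\kappa|t|$. Since $\|tf+r\|\le\|b\|=1$ and $\|f\|-\kappa>\frac12$, we get $|t|\le2$ and $\|r\|\le2\kappa$.

The identity $b\cdot\partial_1b=0$ reads $t\,b\cdot f'=-b\cdot\partial_1r$, so $\|b\cdot f'\|\le\kappa$. Therefore
$$\|(\bar b+tf)\cdot f'\|\le\kappa+\sqrt2\,\|r\|\le4\kappa .$$
The frequencies $1,3,2,6$ are distinct and $\bar b_2=0$, so
$$\|(\bar b+tf)\cdot f'\|^2=\tfrac12|\bar b|^2+\tfrac5{36}t^2\ge\tfrac14\|\bar b+tf\|^2 .$$
Thus $1=\|b\|\le8\kappa+2\kappa<1$, a contradiction. By (6), this proves (1). ∎

### Proof of (c)

Take $y=(2\cos k,0,0)$. The map $b=(\varepsilon\cos k,(1-\varepsilon^2\cos^2k)^{1/2},0)$ has $\mathcal E=-\varepsilon^2/2+O(\varepsilon^4)$. So any minimizer $b$ has $c\ne0$, and is therefore nonconstant.

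By (7), the Wronskian $b_2b_3'-b_3b_2'$ is constant. If it were nonzero, $b$ would avoid the poles $(\pm1,0,0)$, and freezing the azimuth about the first axis would strictly lower $\mathcal E$. So it vanishes, and the analytic functions $b_2,b_3$ are linearly dependent. After a rotation about the first axis, $b_3=0$. For $\zeta=b_1+ib_2$, equation (7) becomes
$$\frac{\zeta''}\zeta-\Big(\frac{\zeta'}\zeta\Big)^2=c\cos k\,\Big(\zeta-\frac1\zeta\Big).\tag{8}$$

Suppose that the minimizing Wannier functions decay faster than every exponential. Then $\zeta$ is entire.

Let $\mathfrak m(r,g)$ be the mean of $\log^+|g|$ over the circle $|k|=r$. Nevanlinna's lemma on the logarithmic derivative [Ha] states that, for nonconstant entire $g$,
$$\mathfrak m(r,g^{(j)}/g)=O(\log r+\log^+\mathfrak m(r,g))$$
outside a set of $r$ of finite measure. Apply it to $\zeta$ and to $\cos$. Using (8), $\cos^{-2}=1+\tan^2$ and $|\zeta|\le1+|\zeta-1/\zeta|$, we obtain
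$$\mathfrak m(r,\zeta)=O(\log r+\log^+\mathfrak m(r,\zeta))$$
along a sequence $r\to\infty$. So $\mathfrak m(r,\zeta)=O(\log r)$ along this sequence, and $\zeta$ is a polynomial. Being periodic, it is constant, a contradiction. ∎

## 6. Proof of Theorem 3(b)

Take the model of part (a) with $d=3$. By stability, it suffices to approximate its operators $\hat X_j$ in norm by those of a Schrödinger operator. We use a sign-removal doubling as in [JGL], and an approximation of graph Laplacians in the spirit of [CdV].

**Step 1: a graph Laplacian.** Choose a periodic symmetric finite-range matrix $M$ with $M_{xy}\ge|P_{xy}|$. Require $M_{xy}>0$ for orbitals with the same cell index, and take the diagonal so large that $M\ge1$ as an operator. Double the orbitals and put
$$h=-P\otimes1-M\otimes(1+\sigma_1).$$
Its off-diagonal entries are nonpositive. It equals $-P$ on the sector $\sigma_1=-1$, and is at most $-2$ on the sector $\sigma_1=1$.

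Replace $W$ by $W\otimes2^{-1/2}(1,-1)$. Its range is the eigenspace of the isolated eigenvalue $-1$ of $h$. Move the orbitals slightly and periodically to distinct points $x\in\mathbb R^3$. By stability, (1) persists.

By Perron–Frobenius at $k=0$, there is a positive periodic $\phi$ with $h\phi=E\phi$. The operator $A=h-E$ satisfies
$$\langle\psi,A\psi\rangle=\sum_{e=\{x,y\}}c_e\,\Big|\frac{\psi_x}{\phi_x}-\frac{\psi_y}{\phi_y}\Big|^2,\qquad c_e=-h_{xy}\phi_x\phi_y>0,$$
where $e$ runs over the pairs $x\ne y$ with $h_{xy}\ne0$.

**Step 2: the potential.** Rescale $\phi$ so that the balls $B_x$ with centre $x$ and volume $\phi_x^2$ have disjoint closures. Join the two balls of each edge by a thin tube $T_e$. In $\mathbb R^3$ this can be done periodically, with tubes that have disjoint closures and meet the balls only at their two ends, transversally. Write $B=\bigcup B_x$ and $T=\bigcup T_e$. Their union is a Lipschitz set.

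Let $u_e$ minimize $\int_{T_e}|\nabla u|^2$ with values $0$ and $1$ on the two ends. Put $\kappa_e=c_e/\int_{T_e}|\nabla u_e|^2$.

Define $J\psi=\psi_x/\phi_x$ on $B_x$, and interpolate on $T_e$ by an affine function of $u_e$. Extend $J$ to a real, translation-intertwining map $\ell^2\to H^1(\mathbb R^3)$ with each $J\delta_x$ compactly supported.

For small $\varepsilon>0$, choose a smooth periodic density
$$\varrho=1_B+\varepsilon\sum_e\kappa_e1_{T_e}+r,\qquad\varepsilon^2\le r\le2,$$
with $r=\varepsilon^2$ outside a thin neighbourhood of the interfaces. By the Sobolev inequality and absolute continuity of the integral, we may take this neighbourhood so thin that
$$\int r|u|^2\le C\varepsilon^2\|u\|_{H^1}^2,\qquad\int r|\nabla J\psi|^2\le C\varepsilon^2\|\psi\|^2.\tag{9}$$
All constants are independent of $\varepsilon$.

Let $A_\varepsilon$ be the operator on $L^2(\varrho\,dx)$ with form $q(u)=\varepsilon^{-1}\int\varrho|\nabla u|^2$. Multiplication by $\varrho^{1/2}$ transforms it into $\varepsilon^{-1}(-\Delta+V)$, where
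$$V=\varrho^{-1/2}\Delta\varrho^{1/2}$$
is smooth, real and periodic. This transformation preserves positions, translations and reality, so we may work with $A_\varepsilon$.

**Step 3: convergence of the bands.** Each $u\in H^1$ is uniquely $J\psi+u'$, where $u'$ has mean zero on every ball. Poincaré inequalities, summed over cells, give
$$\|u'\|^2_{H^1(B)}\le C\varepsilon q(u'),\qquad\|u'\|_{L^2(T)}^2\le Cq(u'),\qquad\|u'\|^2_{H^1(\mathbb R^3)}\le C\varepsilon^{-1}q(u').\tag{10}$$
With (9), this yields $\|u'\|_\varrho^2\le C\varepsilon q(u')$. By construction,
$$J^*J=1+O(\varepsilon),\qquad q(J\psi)=\langle\psi,A\psi\rangle+O(\varepsilon)\|\psi\|^2 .$$

By minimality of $u_e$, the integral $\int_{T_e}\nabla u_e\cdot\nabla u'$ depends only on the traces of $u'$ at the two ends. So the tubes contribute at most $C\|\psi\|\|u'\|_{H^1(B)}$ to the cross term $q(J\psi,u')$. The contribution of $r$ is controlled by (9) and Cauchy–Schwarz. Hence $|q(J\psi,u')|\le C\sqrt\varepsilon\,\|\psi\|q(u')^{1/2}$, and
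$$q(u)+\|u\|_\varrho^2=(1+O(\sqrt\varepsilon))\big(\langle\psi,(A+1)\psi\rangle+q(u')\big).\tag{11}$$

Let $R_\varepsilon=(A_\varepsilon+1)^{-1}$. Insert (11) and the bound on $\|u'\|_\varrho$ into
$$\langle g,R_\varepsilon g\rangle=\sup_u\frac{|\langle g,u\rangle|^2}{q(u)+\|u\|_\varrho^2}.$$
This gives $R_\varepsilon=J(A+1)^{-1}J^*+O(\sqrt\varepsilon)$ in norm.

Put $F=JW$. Fix a small circle around the eigenvalue of $(A+1)^{-1}$ on $\operatorname{Ran}W$. The corresponding Riesz projection of $R_\varepsilon$ is $P_\varepsilon=FF^*+O(\sqrt\varepsilon)$. Therefore
$$W_\varepsilon=P_\varepsilon F(F^*P_\varepsilon F)^{-1/2}=F+O(\sqrt\varepsilon)$$
is a real translation-intertwining isometry into $\operatorname{Ran}P_\varepsilon$. It is onto, because $P_\varepsilon-W_\varepsilon W_\varepsilon^*$ is a projection of norm less than $1$. Thus $P_\varepsilon$ belongs to an isolated pair of bands.

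**Step 4: convergence of the positions.** Fix $j$ and put $N=\ell_jN_j$. Choose a smooth real $\chi$ such that $\chi-X_j$ is periodic and $\chi$ equals, on each ball, the $j$-th coordinate of its centre. By (9)–(11),
$$\varepsilon^{-1}\int\varrho|\nabla\chi|^2|u|^2\le C\|u\|^2_{L^2(T)}+C\varepsilon\|u\|_{H^1}^2\le C\big(q(u)+\|u\|_\varrho^2\big).$$
So the form of $e^{it\chi}A_\varepsilon e^{-it\chi}$ is $q+tq_1+t^2q_2$, where $q_1$ and $q_2$ are bounded by $C(q+\|\cdot\|^2_\varrho)$. By the Neumann series, $e^{it\chi}R_\varepsilon e^{-it\chi}$ is holomorphic and uniformly bounded on a disc $|t|<t_0$ independent of $\varepsilon$.

The same holds for $e^{it\chi}Fe^{-itN}$, by the support property of $J$. On a smaller disc, still independent of $\varepsilon$, the Riesz formula and the binomial series give the same for $e^{it\chi}W_\varepsilon e^{-itN}$.

The difference $e^{it\chi}(W_\varepsilon-F)e^{-itN}$ is $O(\sqrt\varepsilon)$ for real $t$, and its second derivative is uniformly bounded near $0$. Taylor's formula at $t=\varepsilon^{1/4}$ shows that its first derivative at $0$ is $O(\varepsilon^{1/4})$. Since $X_j-\chi$ is bounded,
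$$X_jW_\varepsilon-W_\varepsilon N=X_jF-FN+O(\varepsilon^{1/4}),$$
and both sides are uniformly bounded.

Finally, $J^*(X_jJ-JX_j)=O(\varepsilon)$. Indeed, the term $1_B$ of $\varrho$ contributes zero, because $B_x$ is centred at $x$, and the other terms contribute $O(\varepsilon)$. Hence
$$W_\varepsilon^*X_jW_\varepsilon-N=F^*(X_jF-FN)+o(1)=W^*X_jW-N+o(1)$$
in operator norm. By stability, (1) holds for $P_\varepsilon$ when $\varepsilon$ is small. ∎

## References

- [AK] D. Auckly, P. Kuchment, *On Parseval frames of exponentially decaying composite Wannier functions*, arXiv:1704.05728.
- [Bo] J.-B. Bost, *Principe d'Oka, K-théorie et systèmes dynamiques non commutatifs*, Invent. Math. 101 (1990).
- [CdV] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987).
- [CHN] H. Cornean, I. Herbst, G. Nenciu, *On the construction of composite Wannier functions*, Ann. Henri Poincaré 17 (2016); arXiv:1506.07435.
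- [DG] G. De Nittis, K. Gomi, *Classification of "Real" Bloch-bundles: topological quantum systems of type AI*, J. Geom. Phys. 86 (2014).
- [FMP] D. Fiorenza, D. Monaco, G. Panati, *Construction of real-valued localized composite Wannier functions for insulators*, Ann. Henri Poincaré 17 (2016); arXiv:1408.0527.
- [Fo] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.
- [Ha] W. K. Hayman, *Meromorphic Functions*, Oxford, 1964, Chapters 2–3.
- [JGL] S. Jordan, D. Gosset, P. Love, *Quantum-Merlin-Arthur-complete problems for stoquastic Hamiltonians and Markov matrices*, Phys. Rev. A 81 (2010).
- [KLS] F. Kutzschebauch, F. Lárusson, G. Schwarz, *Gromov's Oka principle for equivariant maps*, arXiv:1912.07129.
- [Ko] W. Kohn, *Analytic properties of Bloch waves and Wannier functions*, Phys. Rev. 115 (1959).
- [MV] N. Marzari, D. Vanderbilt, *Maximally localized generalized Wannier functions for composite energy bands*, Phys. Rev. B 56 (1997).
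- [Ne] G. Nenciu, *Existence of the exponentially localised Wannier functions*, Comm. Math. Phys. 91 (1983); see also Rev. Mod. Phys. 63 (1991).
- [Pa] G. Panati, *Triviality of Bloch and Bloch–Dirac bundles*, Ann. Henri Poincaré 8 (2007).
- [PP] G. Panati, A. Pisante, *Bloch bundles, Marzari–Vanderbilt functional and maximally localized Wannier functions*, Comm. Math. Phys. 322 (2013).
- [RR] S. Ri, S. Ri, *Proof that the maximally localized Wannier functions are real*, arXiv:1407.6824.
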